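\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\bv}{\bm v}
\newcommand{\bb}{\bm b}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Global Boundedness and Well-posedness for a Three-Dimensional Cahn--Hilliard--Stokes System with Keller--Segel Chemotaxis and Singular Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study a diffuse interface model for a slow two-phase flow carrying a chemical species. It consists of a Stokes or Brinkman system driven by the capillary force, a convective Cahn--Hilliard equation with singular potential, and a Keller--Segel equation for the chemical. In a smooth bounded three-dimensional domain we prove that the chemical cannot blow up, and we obtain a unique global solution. The data, the chemotactic coefficient and the viscosity are arbitrary, and there is no logistic degradation. The energy is supercritical for this problem and the fluid velocity is critical. The proof rests on a Liouville theorem for drift--diffusion equations whose drift is dominated by a Riesz potential associated with an obstacle problem.
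\end{abstract}

\section{Introduction}
Phase field models describe a binary mixture by an order parameter that varies smoothly across a thin layer. When the mixture flows and interacts with a chemical species, as a tumor does with its nutrient, one is led to systems combining a fluid equation, a Cahn--Hilliard equation and a chemotaxis equation \cite{LW,EG,RSS}. A basic question for such a model is whether the chemical can collapse in finite time.

Let $\Omega\subset\R^3$ be a bounded domain with smooth boundary and outer normal $\bm n$. We consider, in $\Omega\times(0,\infty)$, the system
\begin{subequations}\label{sys}
\begin{align}
&-\eta\Delta\bv+\kappa\bv+\nabla p=(\mu+\chi\sigma)\nabla\varphi,\qquad \dv\bv=0,\label{s1}\\
&\partial_t\varphi+\bv\cdot\nabla\varphi=\Delta\mu-\alpha(\varphi-c_0),\label{s2}\\
&\mu=-\Delta\varphi+\varPsi'(\varphi)-\chi\sigma,\label{s3}\\
&\partial_t\sigma+\bv\cdot\nabla\sigma=\Delta\sigma-\chi\dv(\sigma\nabla\varphi)+h(\varphi)\sigma,\label{s4}
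\end{align}
\end{subequations}
with the boundary and initial conditions
\begin{equation}\label{bc}
\bv=\bm0,\quad \partial_{\bm n}\varphi=\partial_{\bm n}\mu=\partial_{\bm n}\sigma=0\ \text{ on }\partial\Omega,\qquad \varphi(0)=\varphi_0,\quad\sigma(0)=\sigma_0 .
\end{equation}
The unknowns are the velocity $\bv$, the pressure $p$, the phase field $\varphi\in[-1,1]$, the chemical potential $\mu$ and the concentration $\sigma\ge0$. Equation \eqref{s1} is the Stokes system if $\kappa=0$ and the Brinkman system if $\kappa>0$. The constant $\chi$ measures chemotaxis, the term with $\alpha$ is a mass source of Oono's type, and $h$ describes consumption or production of the chemical. The main example of a potential is
\begin{equation}\label{log}
\varPsi(r)=\frac\theta2\big[(1-r)\ln(1-r)+(1+r)\ln(1+r)\big]+\frac{\theta_c}2(1-r^2).
\end{equation}
With $\mathcal E=\int_\Omega\big[\frac12|\nabla\varphi|^2+\varPsi(\varphi)+\sigma(\ln\sigma-1)+\chi\sigma(1-\varphi)\big]dx$, the system obeys the energy law
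\begin{multline}\label{BEL}
\frac{d\mathcal E}{dt}+\int_\Omega\Big[\eta|\nabla\bv|^2+\kappa|\bv|^2+|\nabla\mu|^2+\sigma|\nabla(\ln\sigma-\chi\varphi)|^2\Big]dx\\
=\int_\Omega\Big[h(\varphi)\sigma\big(\ln\sigma+\chi(1-\varphi)\big)-\alpha(\varphi-c_0)\mu\Big]dx .
\end{multline}

He \cite{He} studied a model of Lam and Wu \cite{LW} with Navier--Stokes flow and the linear flux $\chi\nabla\varphi$ in place of $\chi\sigma\nabla\varphi$. That paper showed that the bound $|\varphi|\le1$, enforced by a singular potential, removes all restrictions on $\chi$ for the existence of weak solutions; see \cite{HW} for strong solutions in two dimensions. The linear flux does not preserve the sign of $\sigma$. For this reason Rocca, Schimperna and Signori \cite{RSS} proposed the Keller--Segel flux in \eqref{s4}, and they added a logistic sink to prevent blow-up. Giorgini, He and Wu \cite{GHW} coupled this model to a fluid. They obtained weak solutions with logistic degradation and uniqueness in two dimensions, and they left global regularity and boundedness open; see also \cite{GHW2}. For Brinkman flow, Schimperna \cite{Sch} constructed weak solutions without the sink by assuming a sublinear sensitivity. For linear sensitivity and no sink in three dimensions, the best published result we know of is due to Lasarzik, Rocca and Schimperna \cite{LRS} and has no fluid. It gives global very weak solutions, local strong solutions and weak--strong uniqueness. Its authors remark that they do not expect further regularity of $\sigma$, because the cross-diffusion is supercritical.

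There are two difficulties. First, on parabolic scales \eqref{s3}--\eqref{s4} is a parabolic--elliptic Keller--Segel system with signal $\varphi$. Its critical space for $\sigma$ is $L^{3/2}$, whereas \eqref{BEL} controls only $L\log L$; the classical three-dimensional system blows up with any mass \cite{Win}. Second, the capillary force equals $-\dv(\nabla\varphi\otimes\nabla\varphi)$ up to a gradient. Hence $\bv$ scales exactly like the chemotactic drift $\chi\nabla\varphi$, and it is not small. A tiny aggregate of size $r$ may thus move with speed $r^{-1}$.

We show that the singular potential nevertheless prevents collapse. We prove:
\begin{itemize}
\item[(1)] an a priori $L^\infty$ bound for $\sigma$, valid for every velocity dominated by the Riesz potential of $|\nabla\varphi|^2$ (Theorem \ref{apr});
\item[(2)] global existence, uniqueness and regularity for \eqref{sys}--\eqref{bc} with large data, for every $\chi\neq0$ and $\eta>0$ (Theorem \ref{main}).
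\end{itemize}

Under blow-up, \eqref{s3} becomes an obstacle problem for $u=\chi(1-\varphi)$. An aggregate always leaks a fixed part of its mass. The leaked mass lowers $u$ nearby, and since $u$ is bounded this can happen only finitely often. An induction on the local size of $u$, combined with a covering argument, turns this into a scale-invariant bound on the mass flux. That bound controls the transport by small aggregates and leads to a Liouville theorem.

Several tools are borrowed. The reduction to a Liouville theorem is a standard strategy \cite{PQS}. Our test function is of Hopf--Cole type, and the coverings are in the spirit of \cite{CKN}. The induction resembles the extrapolation of Carleson measures \cite{HL}. Inequality \eqref{logW} uses Hedberg's trick \cite{Hed}, and \eqref{MV} is a case of an inequality of Maz'ya and Verbitsky \cite{MV}. The stress identity \eqref{stress} plays the role of the symmetrization in \cite{SS}. Shi, Wang and Yang \cite{SWY,SWY2} recently proved large-data regularity for chemotaxis with signal consumption, where a bounded signal also limits concentration. There the signal solves a heat equation, and the Stokes flow in \cite{SWY} is driven by buoyancy, which is a lower-order force.

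Section \ref{sec2} fixes notation and states the results. Section \ref{sec3} proves the Liouville theorem. Sections \ref{sec4} and \ref{sec5} prove Theorems \ref{apr} and \ref{main}. Local solvability is treated in the Appendix.

\section{Main Results}\label{sec2}
\subsection{Preliminaries}
We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $\|\cdot\|=\|\cdot\|_2$, and $\overline w$ for the mean of $w$. The space $H^2_N$ consists of the $w\in H^2(\Omega)$ with $\partial_{\bm n}w=0$. For $\overline w=0$ we set $\|w\|_*=\|\nabla\mathcal Nw\|$, where $\mathcal N$ inverts the Neumann operator $-\Delta$. We abbreviate $L^p(0,T;X)$ by $L^pX$.

The symbol $e^{t\Delta}$ denotes the heat semigroup on $\R^3$, or the Neumann heat semigroup on a domain. On bounded time intervals the Neumann kernel satisfies \cite{EI,CK}
\begin{equation}\label{heat}
|\nabla_y^j\mathcal G(t,x,y)|\le Ct^{-\frac{3+j}2}e^{-c|x-y|^2/t}\quad(j=0,1,2),\qquad \mathcal G(t,x,y)\ge ct^{-\frac32}e^{-C|x-y|^2/t}.
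\end{equation}

Extending functions by zero, we put $Iw(x)=\int_{\R^3}w(y)|x-y|^{-2}dy$. The Riesz composition formula, and the same formula after the inversion $z\mapsto z/|z|^2$, read
\begin{equation}\label{riesz}
\int\frac{dz}{|z-x|^2|z-y|^2}=\frac{\pi^3}{|x-y|},\qquad
\int\frac{dz}{|z|^2|z-x|^2|z-y|^2}=\frac{\pi^3}{|x||y||x-y|}.
\end{equation}
Since $2|x|^{-1}|y|^{-1}\le|x|^{-2}+|y|^{-2}$, they give, for $w\ge0$ and $\Pi=\sup_x\int w(y)|x-y|^{-1}dy$,
\begin{equation}\label{MV}
\int_{\R^3}(Iw)^2\le\pi^3\Pi\int w,\qquad I\big((Iw)^2\big)\le\pi^3\Pi\,Iw .
\end{equation}

\begin{lemma}\label{stokes}
Let $F\in L^2(\Omega)$ be a tensor field. The solution of $-\eta\Delta\bv+\kappa\bv+\nabla p=-\dv F$, $\dv\bv=0$, $\bv|_{\partial\Omega}=\bm0$ satisfies $|\bv|\le C\,I|F|$ and $\|\bv\|\le C\|F\|_{6/5}$.
\end{lemma}
\begin{proof}
The second bound follows by duality from $H^2$ regularity. The Green tensor of the Stokes system is bounded by $C|x-y|^{-1}$, and its gradient by $C|x-y|^{-2}$ \cite[Chapter IV]{G}. Hence the solution $\bv_0$ for $\kappa=0$ obeys the first bound. The Stokes solution $\bv_1$ with force $-\kappa\bv_0$ is bounded by a logarithmic potential of $|F|$, so $|\bv_1|\le CI|F|$ and $\|\bv_1\|\le C\|F\|_1$. The remainder $\bv-\bv_0-\bv_1$ solves the Brinkman system with force $-\kappa\bv_1$. It is therefore bounded by $C\|F\|_1\le CI|F|$.
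\end{proof}

\subsection{Main results}
We use the following hypotheses.
\begin{itemize}
\item[(H1)] $\varPsi(r)=\varPsi_0(r)-\frac{\theta_0}2r^2$, where $\theta_0\in\R$, the function $\varPsi_0\in C([-1,1])\cap C^2(-1,1)$ is convex, and $\varPsi_0'(r)\to\pm\infty$ as $r\to\pm1$. Without loss of generality $\varPsi_0(0)=\varPsi_0'(0)=0$.
\item[(H2)] $\eta>0$, $\kappa\ge0$, $\chi\ne0$, $\alpha\ge0$, $c_0\in(-1,1)$, and $h$ is Lipschitz on $[-1,1]$.
\item[(H3)] $\varphi_0\in H^1(\Omega)$, $|\varphi_0|\le1$, $|\overline\varphi_0|<1$, and $0\le\sigma_0\in L^\infty(\Omega)$.
\end{itemize}
The potential \eqref{log} satisfies (H1) up to an additive constant.

\begin{definition}\label{def}\rm
A \emph{bounded weak solution} on $[0,T]$ is a quadruple with $\bv\in L^2\bm H^1_0$, $\mu\in L^2H^1$ and
\begin{align}
&\varphi\in L^\infty H^1\cap L^2H^2_N\cap H^1(0,T;(H^1)'),\qquad |\varphi|<1\ \text{a.e.},\notag\\
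&0\le\sigma\in L^\infty(\Omega\times(0,T))\cap L^2H^1\cap H^1(0,T;(H^1)'),\label{class}
\end{align}
which attains the initial data, satisfies \eqref{s3} a.e., and satisfies \eqref{s1}, \eqref{s2}, \eqref{s4} in the usual variational sense.
\end{definition}

\begin{theorem}[A priori bound]\label{apr}
Assume {\rm(H1)} and let $\chi\neq0$, $q>2$, $\Lambda>0$, $T\le1$. Let $\sigma$ satisfy \eqref{class}, and let $\varphi\in L^2H^2_N$ with $|\varphi|<1$ a.e. Suppose that \eqref{s3} holds and that
\[
\langle\partial_t\sigma,\xi\rangle+(\nabla\sigma-\chi\sigma\nabla\varphi-\sigma\bv,\nabla\xi)=(h\sigma,\xi)\qquad\forall\,\xi\in H^1(\Omega),
\]
where $h=h(x,t)$ and $\bv$ are measurable and, for some $\gamma=\gamma(t)\ge0$,
\begin{gather}
|\bv|\le\Lambda\,I(|\nabla\varphi|^2)+\gamma,\label{dom}\\
\|\sigma\|_{L^\infty L^1}+\|\nabla\varphi\|_{L^\infty L^2}+\|\mu\|_{L^2L^6}+\|h\|_{L^\infty L^\infty}+\|\gamma\|_{L^q(0,T)}\le\Lambda.\label{Lam}
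\end{gather}
Then $\|\sigma(t)\|_\infty\le Ct^{-5/3}$ for $0<t\le T$, where $C$ depends only on $\Omega,\varPsi,\chi,q,\Lambda$.
\end{theorem}

\begin{theorem}[Global well-posedness]\label{main}
Under {\rm(H1)--(H3)}, problem \eqref{sys}--\eqref{bc} has a unique bounded weak solution on $[0,T]$ for every $T>0$. Moreover:
\begin{itemize}
\item[\rm(i)] $\|\sigma(t)\|_\infty\le C(1+t^{-5/3})$ on $(0,T]$. The constant depends on the initial data only through $\|\varphi_0\|_{H^1}$, $\overline\varphi_0$ and $\int_\Omega\sigma_0|\ln\sigma_0|$. If $h\le0$, it is independent of $T$, and $\sigma\in L^\infty(\Omega\times(0,\infty))$.
\item[\rm(ii)] If $\alpha(\overline\varphi_0-c_0)=0$, then for $0<\tau<T$,
\[
\bv,\varphi\in L^\infty(\tau,T;W^{2,6}),\quad \mu\in L^\infty(\tau,T;H^1),\quad \partial_t\varphi\in L^2(\tau,T;H^1),\quad \sigma\in L^2(\tau,T;H^2)\cap H^1(\tau,T;L^2).
\]
\end{itemize}
\end{theorem}

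\begin{remark}\rm
Theorem \ref{apr} uses neither the evolution law of $\varphi$ nor $\dv\bv=0$. It therefore applies to variable mobilities and other mass sources whenever \eqref{Lam} is available. For Navier--Stokes flow it shows that a solution obeying \eqref{Lam} keeps $\sigma$ bounded as long as $\bv\in L^qL^\infty$ for some $q>2$. We do not obtain an unconditional result with inertia or with a variable viscosity, and we make no claim on the strict separation of $\varphi$ from $\pm1$.
\end{remark}

\section{A Liouville Theorem}\label{sec3}
\begin{theorem}\label{liou}
Let $A,D>0$. On $\R^3\times(-\infty,0]$, let $f\ge0$ be bounded and continuous, $\bb$ bounded and measurable, and $u$ measurable with $0\le u\le D$. Put $\nu=f\one_{\{u>0\}}$ and assume:
\begin{itemize}
\item[\rm(a)] $\partial_tf=\Delta f+\dv(f\bb)$ in the sense of distributions;
\item[\rm(b)] for a.e.\ $t$, the function $u(\cdot,t)$ is continuous, $\Delta u\ge\nu$, and $|\bb|\le A\,I\nu$;
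\item[\rm(c)] $\sup_{x,t}\int_{B_R(x)}f(t)=O(R^{5/2})$ as $R\to\infty$.
\end{itemize}
Then $f\equiv0$.
\end{theorem}

The times at which (b) holds are called \emph{regular}. The hypotheses are preserved by translations and by the scaling
\[
f\mapsto R^2f(Rx,R^2t),\qquad \bb\mapsto R\,\bb(Rx,R^2t),\qquad u\mapsto u(Rx,R^2t).
\]
In this section, constants depend only on $A$ and $D$ unless indicated. In particular they do not depend on $\|f\|_\infty$.

For $z=(x,t)$ let $P_\rho(z)=B_\rho(x)\times(t-\rho^2,t+\rho^2)$; these are the balls of the parabolic metric. A \emph{box} of radius $\rho$ and center $x$ is a set $B_\rho(x)\times J$, where $J\subset(-\infty,0]$ is an interval with $|J|\le\rho^2$. We write $Q_\rho=B_\rho\times(-\rho^2,0)$.

\subsection{Potential estimates and an escape inequality}
At a regular time, the Riesz representation of the bounded subharmonic function $u$ and a cut-off argument give
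\begin{equation}\label{nu}
\int\frac{\nu(y)}{|x-y|}dy\le4\pi D,\qquad \int_{B_\rho(x)}\nu\le C\rho\sup_{B_{2\rho}(x)}u .
\end{equation}
Set $V=\nu+A^2(I\nu)^2$ for $t\le0$ and $V=0$ for $t>0$. This function is bounded and $V\ge|\bb|^2$. We claim that
\begin{equation}\label{V}
\int_{B_\rho(x)}V\le C\rho^2\int\frac{\nu(y)\,dy}{(\rho+|x-y|)^2}\le C\rho,\qquad \int\frac{V(y)}{|x-y|}dy\le C .
\end{equation}
Indeed, the part of $\nu$ in $B_{2\rho}(x)$ is handled by \eqref{MV}. On $B_\rho(x)$, the potential of the remaining part is bounded by $C\int\nu(\rho+|x-y|)^{-2}dy\le C/\rho$. This proves the first chain. Dividing its first inequality by $\rho$ and summing over dyadic $\rho$ gives the last bound.

Let $N(z)=\sup_{\rho>0}|P_\rho|^{-1}\iint_{P_\rho(z)}V$. Then $V\le N$ a.e., and the maximal operator is of weak type $(1,1)$. On $P_\rho(z)$, the values of $V$ outside $P_{3\rho}(z)$ contribute at most $C\rho^{-2}$ to $N$, by \eqref{V}. Kolmogorov's inequality thus yields
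\begin{equation}\label{kolm}
\iint_{P_\rho(z)}N^{7/8}\le C\rho^{5-7/4}.
\end{equation}

Given an interval $J=(t_2,t_1)$ with $|J|\le1$, a bounded set $E$ and a function $\Phi\ge0$, define for $t\in J$
\[
\psi(t)=e^{(t_1-t)\Delta}\one_E,\qquad W[\Phi](t)=\int_t^{t_1}e^{(s-t)\Delta}\Phi(s)\,ds .
\]
The pointwise bounds for the heat kernel give
\begin{equation}\label{Wsum}
W[\Phi](z)\le C\sum_{\rho\le1\ \rm dyadic}\rho^{-3}\iint_{P_\rho(z)}\Phi\one_J+C\sup_{z'}\iint_{P_1(z')}\Phi\one_J .
\end{equation}
The next lemma says that mass located where $W$ is moderate reaches $E$ in a definite proportion. We shall also need it in bounded domains.

\begin{lemma}\label{esc}
Let $f\ge0$ be a bounded weak solution of $\partial_tf=\Delta f+\dv(f\bb)+hf$, $|h|\le1$, for $t\in J$, either in $\R^3$ or in a smooth bounded domain with the no-flux condition. Let $|\bb|^2\le\Phi\in L^{q/2}(J;L^\infty)$ with $q>2$, and put $W=W[\Phi]$. Then, with an absolute constant $C$, for every $a\ge1$,
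\[
\iint_{\{W<a\psi\}}f\Phi+\sup_{t\in J}\int_{\{W+1<a\psi\}}f(t)\le Ce^a\int_Ef(t_1).
\]
\end{lemma}
\begin{proof}
Let $\Theta(s)=(e^s-1)_+$, $\xi=a\psi-W$ and $\zeta=\Theta(\xi)$. We have $\partial_t\xi+\Delta\xi=\Phi$ and $\Theta''\ge\Theta'\ge0$. Hence
\[
\partial_t\zeta+\Delta\zeta-\bb\cdot\nabla\zeta\ge\Theta'(\xi)\big(\Phi+|\nabla\xi|^2-\bb\cdot\nabla\xi\big)\ge\tfrac34\Theta'(\xi)\Phi ,
\]
and so $\frac d{dt}\int f\zeta\ge\frac34\int f\,\Theta'(\xi)\Phi-\int f\zeta$. To justify this, mollify $\Theta$ by a one-sided kernel. In $\R^3$, use also that $\zeta\le ae^a\psi$ has Gaussian decay. Now integrate in time and note that $\zeta(t_1)=(e^a-1)\one_E$, that $\Theta'\ge1$ on $(0,\infty)$, and that $\Theta\ge1$ on $(1,\infty)$.
\end{proof}

\subsection{Covering lemmas}
\begin{lemma}\label{cover}
There are $\eps_0,d_0>0$ with the following property. Let $J=(t_2,t_1)\subset(-\infty,0)$ with $|J|\le1$, let $E\subset B_3$ be measurable, and put $m=\int_Ef(t_1)$. Let $\mathcal T$ be the set of $(x,t)\in B_1\times J$ such that
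\[
|B_r(x)\setminus E|\le\eps_0|B_r|\qquad\text{for all }r\in[\sqrt{t_1-t},\,2].
\]
Then there are countably many boxes $Q^i\subset\R^3\times J$, with centers in $B_1$ and radii $r_i\le10$, such that
\[
\sum_ir_i^{4/3}\le Cm,\qquad\iint_{\mathcal T\setminus\bigcup Q^i}f(1+N)^{3/4}\le Cm .
\]
No boxes are needed if $u\le d_0$ on $B_3$ at all regular times in $J$.
\end{lemma}
\begin{proof}
\textbf{Step 1.} There is an absolute constant $c_*>0$ such that $\psi(x,t)\ge c_*$ whenever $E$ fills at least half of $B_{\sqrt{t_1-t}}(x)$. By \eqref{kolm} and \eqref{Wsum}, $W[(1+N)^{7/8}]\le C$. Apply Lemma \ref{esc} with $\Phi=V+(1+N)^{7/8}$, multiply by $e^{-2a}$, and sum over $a\in\mathbb N$. At each point keep the term $a=\lfloor W[\Phi]/c_*\rfloor+1$. With $C_1=2/c_*$ we obtain
\begin{equation}\label{master}
\iint_{\{\psi\ge c_*\}}f(1+N)^{7/8}e^{-C_1W[V]}\le Cm .
\end{equation}

\textbf{Step 2.} Let $\eps_1>0$ be fixed below. For $z\in\mathcal T$, let $\rho(z)$ be the largest $\rho\in(0,1]$ with $\iint_{P_\rho(z)}\nu\one_J\ge\eps_1\rho^3$. Set $\rho(z)=0$ if there is none. For $\rho(z)<\rho\le1$, \eqref{nu} and \eqref{V} give
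\begin{equation}\label{small}
\rho^{-3}\iint_{P_\rho(z)}V\one_J\le C\sum_{j\ge0}\min\{2^{-j},2^j\eps_1\}+C\rho\le C\sqrt{\eps_1}+C\rho ,
\end{equation}
where the term $C\rho$ accounts for the balls $B_{2^j\rho}(x)$ with $2^j\rho>1$.

Suppose $\rho(z)=0$. The left side of \eqref{small} is also at most $C\rho^2N(z)$. We use this bound when $\rho^2N(z)\le1$, and \eqref{small} otherwise. Then \eqref{Wsum} gives
\begin{equation}\label{logW}
W[V](z)\le C+C_2\sqrt{\eps_1}\,\ln(1+N(z)).
\end{equation}
Suppose $\rho=\rho(z)>0$. Then in the same way, on $P_\rho(z)\cap\{t\in J\}$,
\begin{equation}\label{logW2}
W[V]\le W[V\one_{P_{4\rho}(z)}]+C+C_2\sqrt{\eps_1}\,\ln(1/\rho).
\end{equation}
The constant $C_2$ does not depend on $\eps_1$. Fix $\eps_1$ so that $C_1C_2\sqrt{\eps_1}\le1/16$. If $\eps_0\le1/2$, then $\psi\ge c_*$ on $\mathcal T$. So \eqref{master} and \eqref{logW} give
\[
\iint_{\mathcal T\cap\{\rho(z)=0\}}f(1+N)^{3/4}\le Cm .
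\]

\textbf{Step 3.} Let $z=(x,t)\in\mathcal T$ with $\rho=\rho(z)>0$, and put $P=P_\rho(z)\cap\{t\in J\}$. By Plancherel's theorem, Young's inequality in time, and \eqref{V},
\[
\iint_P\nu\,W[V\one_{P_{4\rho}(z)}]\le\|\nu\one_P\|_{L^2\dot H^{-1}}\|V\one_{P_{4\rho}(z)}\|_{L^2\dot H^{-1}}\le C\rho^3 .
\]
The part of $P$ within time $\vartheta^2\rho^2$ of $t_1$ carries $\nu$-mass at most $C\vartheta^2\rho^3$. Fix $\vartheta\in(0,1)$ small in terms of $\eps_1$. By Chebyshev's inequality there is a set $S\subset P\cap\{t\le t_1-\vartheta^2\rho^2\}$ with
\[
W[V\one_{P_{4\rho}(z)}]\le C\ \text{ on }S,\qquad\iint_Sf\ge\iint_S\nu\ge\tfrac12\eps_1\rho^3 .
\]
Let $(x',t')\in S$, $r'=\sqrt{t_1-t'}$ and $r=r'+\rho$. Then $B_{r'}(x')\subset B_r(x)$, $\sqrt{t_1-t}\le r\le2$ and $r\le2r'/\vartheta$. Choosing $\eps_0=\vartheta^3/16$, we see that $E$ fills at least half of $B_{r'}(x')$. Hence $\psi\ge c_*$ on $S$. Also $N\ge c\rho^{-2}$ on $P$. By \eqref{logW2}, the set $S$ contributes at least
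\[
c\,\rho^{-7/4}\rho^{1/16}\rho^3\ge c\,\rho^{4/3}
\]
to the left side of \eqref{master}.

Vitali's lemma provides disjoint balls $P_{\rho(z_i)}(z_i)$ whose fivefold enlargements cover $\mathcal T\cap\{\rho(z)>0\}$. Thus $\sum\rho(z_i)^{4/3}\le Cm$. The part of each enlargement with $t\in J$ lies in a box of radius $10\rho(z_i)$. Finally, if $u\le d_0$ with $d_0$ small, then $\rho(z)\equiv0$ by \eqref{nu}.
\end{proof}

If $u(t_1)$ is nearly constant and positive, we can take $m$ small, however large $f$ may be on the contact set $\{u=0\}$.

\begin{lemma}\label{flat}
There is $\eps_*>0$ with the following property. Let $J$ be as above with $t_1$ regular. Suppose that $u(t_1)\le d$ on $B_{20}$ and $\sup_{B_2}u(t_1)\ge(1-\eps)d$, where $0<d\le D$ and $0<\eps\le\eps_*$. Then there are boxes $Q^i\subset\R^3\times J$ with centers in $B_1$ such that
\[
\sum_ir_i^{4/3}\le C\eps,\qquad\iint_{(B_1\times J)\setminus\bigcup Q^i}f(1+N)^{3/4}\le C\eps .
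\]
\end{lemma}
\begin{proof}
The function $w=1-u(t_1)/d$ is nonnegative and superharmonic in $B_{20}$, and $\inf_{B_2}w\le\eps$. The mean value inequality gives $\int_{B_{16}}w\le C\eps$. Hence the restriction $\omega$ of the measure $-\Delta w$ to $B_8$ has mass at most $C\eps$. On $B_4$, the function $w$ differs from the Newtonian potential of $\omega$ by at most $C\eps$.

Apply Lemma \ref{cover} with $E=B_3\cap\{u(t_1)>0\}$. Here $m=\int_{B_3}\nu(t_1)\le d\,\omega(B_3)\le C\eps$. It remains to cover the points $(x,t)\notin\mathcal T$. Since $w=1$ on $B_3\setminus E$, for such a point there is $r\in[\sqrt{t_1-t},2]$ with
\[
\eps_0<\frac1{|B_r|}\int_{B_r(x)}w\le C\eps+C\sum_{j\ge0,\ 2^jr\le1}\frac{\omega(B_{2^jr}(x))}{2^jr}.
\]
If $\eps_*$ is small, there is thus $\rho\in[\sqrt{t_1-t},1]$ with $\omega(B_\rho(x))\ge c\rho^{4/3}$. Vitali's lemma selects disjoint balls $B_{\rho_j}(x_j)$ of this kind, such that every ball of the family meets a selected one of at least half its radius. Then $\sum\rho_j^{4/3}\le C\eps$, and the boxes $B_{5\rho_j}(x_j)\times\big(J\cap[t_1-4\rho_j^2,t_1)\big)$ cover $(B_1\times J)\setminus\mathcal T$.
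\end{proof}

\subsection{Scale-invariant estimates}
Define the finite nondecreasing function
\[
K(R)=\sup\Big\{\rho^{-1}\int_{B_\rho(x)}f(t):\ 0<\rho\le R,\ x\in\R^3,\ t\le0\Big\}.
\]

\begin{lemma}\label{X}
Every box $Q$ of radius $\rho$ satisfies $\iint_QfN^{3/4}\le C(1+K(\rho))\rho^{3/2}$.
\end{lemma}
\begin{proof}
Fix $R$. Let $X(d)$ be the supremum of the scale-invariant quantity $\rho^{-3/2}\iint_QfN^{3/4}$ over all boxes $Q=B_\rho(x)\times J$ such that $\rho\le R$ and $u\le d$ on $B_{20\rho}(x)$ at all regular times in $J$. It is finite because $f$ and $N$ are bounded. Lemma \ref{cover} with $E=B_3$ gives $X(d_0)\le CK(R)$.

Let $d\le D$ and consider an admissible box, rescaled to $B_1\times J$ with $t_2=\inf J$. Let $t^*$ be the supremum of the regular times in $J$ at which $\sup_{B_2}u>(1-\eps)d$, with $t^*=t_2$ if there is none. Apply Lemma \ref{flat} at such a time $t_1$. For small $\eps$ the boxes $Q^i$ are admissible for $X(d)$. Therefore
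\[
\int_{t_2}^{t_1}\!\int_{B_1}fN^{3/4}\le C\eps+X(d)\sum_ir_i^{3/2}\le C+\tfrac12X(d),
\]
once $\eps$ is fixed small enough. Now let $t_1\to t^*$.

After $t^*$ we have $u\le(1-\eps)d$ on $B_2$. The rest of the box is therefore covered by a bounded number of boxes of radius $1/20$ that are admissible for $X((1-\eps)d)$. We conclude that $X(d)\le C+CX((1-\eps)d)$. Finitely many iterations give $X(D)\le C(1+K(R))$.
\end{proof}

We record two consequences of (a). Put
\[
F(x_0,t_0,\rho)=\rho^{-2}\int_{t_0-\rho^2}^{t_0}\int_{B_\rho(x_0)}f\,I\nu .
\]
Let $t\in[t_0-\rho^2,t_0]$. Test (a), for times $s<t$, with the heat kernel at time $2\rho^2+t-s$ centered at $x_0$. Its gradient is at most $C(\rho+|x-x_0|+\sqrt{t_0-s})^{-4}$, and the term from $s=-\infty$ vanishes by (c). Hence
\begin{equation}\label{flux}
\rho^{-1}\int_{B_\rho(x_0)}f(t)\le C\sum_{j\ge0}4^{-j}F(x_0,t_0,2^j\rho).
\end{equation}
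Next, the heat kernel and its gradient belong to $L^{6/5}(\R^3\times(0,4))$. Duhamel's formula for $f$ times a cut-off function gives
\begin{equation}\label{L65}
\|f\|_{L^{6/5}(Q_1)}\le C\iint_{Q_2}f(1+I\nu).
\end{equation}

\begin{lemma}\label{morrey}
$K(R)\le C$ for all $R>0$.
\end{lemma}
\begin{proof}
We first show that for every $\eps>0$,
\begin{equation}\label{sub}
F(x_0,t_0,\rho)\le\eps K(\rho)+C_\eps .
\end{equation}
By scaling we work in $Q_1$ and write $K=K(1)$. Recall that $I\nu\le CN^{1/2}$. Lemma \ref{X} and \eqref{L65} show that, for $S\subset Q_1$ and $\lambda>0$,
\begin{equation}\label{equi}
\iint_Sf\,I\nu\le C(1+K)\big(\lambda|S|^{1/6}+\lambda^{-1/2}\big).
\end{equation}
So sets of small measure, depending only on $\eps$, contribute at most $\eps(1+K)$.

For $L\ge2$, let $t^*$ be the supremum of the regular times in $(-1,0)$ at which $\sup_{B_L}u\ge1/L$, with $t^*=-1$ if there is none. For $t>t^*$, \eqref{nu} and \eqref{V} give $\int_{B_1}(I\nu)^2\le C/L$. We fix $L$ so large that $I\nu\le\eps$ on $B_1\times(t^*,0)$ outside a set of small measure. This region then contributes at most $C\eps(1+K)$.

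Given $\tau>0$, take a regular time $t_1>t^*-\tau$ as in the definition of $t^*$, and let $E=B_{2L}\cap\{u(t_1)>0\}$. Then $\int_Ef(t_1)\le CL$ by \eqref{nu}, and $|E|\ge c(L)$ by the mean value inequality. Hence $\psi\ge c(L,\tau)$ on $B_1\times(-1,t_1-\tau)$. By \eqref{V}, $W=W[1+V]$ has integral at most $C$ over $B_1\times(-1,t_1)$. Choosing $\tau$ small and then $a$ large, we get $W<a\psi$ on $B_1\times(-1,t^*)$ outside a set of small measure. Where $W<a\psi$, Lemma \ref{esc} bounds the integral of $fI\nu\le Cf(1+V)$ by $Ce^aL$. This proves \eqref{sub}.

By \eqref{flux} and \eqref{sub}, $K(\rho)\le C\eps\sum_j4^{-j}K(2^j\rho)+C_\eps$. For each $R$, the number
\[
K_R=\sup_{\rho>0}\frac{K(\rho)}{\max\{1,\rho/R\}^{3/2}}
\]
is finite by (c). It satisfies $K_R\le C\eps K_R+C_\eps$. For small $\eps$ this gives $K_R\le C$, uniformly in $R$.
\end{proof}

\subsection{Proof of Theorem \ref{liou}}
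Let $t_0$ be a regular time with $u(t_0)\not\equiv0$. We show that $f(t_0)\equiv0$. Restricting and translating, we may assume $t_0=0$. Write $F(\rho)=F(0,0,\rho)$ and
\[
m(R)=\sup_{\rho\ge R}\ \sup_{-\rho^2\le t\le0}\rho^{-1}\int_{B_\rho}f(t).
\]
By \eqref{flux}, $m(R)\le C\sup_{\rho\ge R}F(\rho)$. By Lemmas \ref{X} and \ref{morrey}, every box of radius $r\le10$ satisfies $\iint f(1+N)^{3/4}\le Cr^{3/2}$, and this remains true after any rescaling.

\textbf{Step 1.} Let $d=\sup_{\R^3}u(0)>0$. After rescaling by $R$, Lemma \ref{flat} applies with $\eps\to0$ as $R\to\infty$. Hence $F(R)\to0$, and so $m(R)\to0$.

\textbf{Step 2.} Suppose $0<\delta=m(1)\le1$. Lemma \ref{cover} with $E=B_3$, applied at scales $1$ and $2$, gives $\iint_{Q_2}f(1+N)^{3/4}\le C\delta$. By \eqref{L65}, $\|f\|_{L^{6/5}(Q_1)}\le C\delta$. By \eqref{V} and $\nu\le f$, also $\iint_{Q_1}(I\nu)^2\le C\delta$. Therefore, for $\lambda>0$,
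\[
F(1)\le\|f\|_{L^{6/5}(Q_1)}\|\min\{I\nu,\lambda\}\|_{L^6(Q_1)}+C\lambda^{-1/2}\iint_{Q_1}fN^{3/4}\le C\delta\big(\lambda^{2/3}\delta^{1/6}+\lambda^{-1/2}\big).
\]
The choice $\lambda=\delta^{-1/7}$ gives $F(1)\le C\delta^{15/14}$, which is trivially true if $\delta=0$. Applying this at every scale $\rho\ge R$, we find $m(R)\le Cm(R)^{15/14}$ for large $R$. By Step 1, $m(R)=0$ for large $R$. Thus $f(0)\equiv0$.

At each regular time, then, either $u\equiv0$ or $f\equiv0$. So $\nu=0$ a.e., and \eqref{flux} gives $f\equiv0$. \qed

\section{Boundedness of the Concentration}\label{sec4}
We now prove Theorem \ref{apr}. We may assume $q\le5/2$. Replacing $(\varphi,\mu)$ by $(-\varphi,-\mu)$ and reflecting $\varPsi$ if necessary, we may also assume $\chi>0$. Put
\[
f=\chi^2\sigma,\quad u=\chi(1-\varphi),\quad D=2\chi,\quad \bb=\nabla u-\bv,\quad g=\mu+\theta_0\varphi,\quad G(t)=\|g(t)\|_6 .
\]
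Then $0<u<D$, $\|G\|_{L^2(0,T)}\le C$, and
\begin{equation}\label{fu}
\partial_tf=\Delta f+\dv(f\bb)+hf,\qquad\Delta u=f+\chi g-\chi\varPsi_0'(\varphi).
\end{equation}
Constants may now depend on $\Omega,\varPsi,\chi,q,\Lambda$. Integrals over balls are restricted to the domain.

\subsection{Elliptic estimates}
\begin{lemma}\label{ell}
For a.e.\ $t$, all $x\in\Omega$ and $0<\ell\le1+\operatorname{diam}\Omega$,
\begin{gather}
\int_{B_\ell(x)}\frac{|\nabla u|^2+uf}{|x-y|}dy\le C\big(e^{\ell^2\Delta}u(x)+\ell^2+\ell^{3/2}G\big),\label{e1}\\
\int_{\Omega\setminus B_\ell(x)}\frac{|\nabla u|^2}{|x-y|^2}dy\le C\big(\ell^{-1}+G^{4/5}\big),\label{e2}\\
\big\|\big(|\varPsi_0'(\varphi)|-\chi\|\sigma\|_\infty\big)_+\big\|_6\le G,\label{e3}\\
\|\nabla u\|_\infty\le C\big(1+\|f\|_\infty^{1/2}+G^{2/3}\big),\qquad\|I(|\nabla u|^2)\|_\infty\le C\big(1+\|f\|_\infty^{1/2}+G^{4/5}\big).\label{e4}
\end{gather}
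Moreover, for $\zeta\in C^2(\overline\Omega)$ with $\partial_{\bm n}\zeta=0$,
\begin{equation}\label{stress}
\Big|\int_\Omega f\nabla u\cdot\nabla\zeta\Big|\le C\int_\Omega\big(1+|\nabla u|^2\big)|\nabla^2\zeta|+C\int_\Omega|g||\nabla u||\nabla\zeta| .
\end{equation}
\end{lemma}
\begin{proof}
By convexity, $(1-r)\varPsi_0'(r)\le C$ on $(-1,1)$. Hence \eqref{fu} gives
\[
|\nabla u|^2+uf\le\tfrac12\Delta(u^2)+C(1+|g|).
\]
Applying $\int_0^{\ell^2}e^{s\Delta}ds$ and using \eqref{heat}, we obtain \eqref{e1}. Together with \eqref{Lam}, it gives $\int_{B_\rho(x)}|\nabla u|^2\le C\min\{\rho+\rho^{5/2}G,1\}$. A dyadic summation then yields \eqref{e2}.

For \eqref{e3}, test \eqref{s3} with truncations of $(|\varPsi_0'(\varphi)|-\chi\|\sigma\|_\infty)_+^5\operatorname{sign}\varphi$, which is a nondecreasing function of $\varphi$. Consequently $\Delta u$ is the sum of a function bounded by $2\|f\|_\infty$ and a function with $L^6$ norm at most $CG$. From $u=e^{\tau\Delta}u-\int_0^\tau e^{s\Delta}\Delta u\,ds$ we get
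\[
\|\nabla u\|_\infty\le C\big(\tau^{-1/2}+\tau^{1/2}\|f\|_\infty+\tau^{1/4}G\big),\qquad0<\tau\le1 .
\]
Taking $\tau^{-1}=1+\|f\|_\infty+G^{4/3}$ proves the first bound in \eqref{e4}. The second follows from \eqref{e2} with $\ell^{-1}=1+\|\nabla u\|_\infty$. Finally,
\[
f\nabla u=\dv\big(\nabla u\otimes\nabla u-\tfrac12|\nabla u|^2\mathrm{Id}\big)-\chi^2\nabla\varPsi_0(\varphi)-\chi g\nabla u .
\]
Since $\nabla\zeta$ is tangential and $\partial_{\bm n}u=0$, integration by parts gives \eqref{stress}.
\end{proof}

By \eqref{dom} and \eqref{e4}, $\bb\in L^qL^\infty$. Duhamel's formula then shows that $f$ is continuous on $\overline\Omega\times(0,T]$.

We shall argue by contradiction twice, with a sequence of solutions that have the same $\Lambda$. Given $x_n\in\overline\Omega$ and $t_n,r_n>0$ with $r_n^2/t_n\to0$, we rescale the $n$-th solution by
\[
(f_n,u_n,\bb_n,\bv_n)(y,s)=(r_n^2f,\,u,\,r_n\bb,\,r_n\bv)(x_n+r_ny,\,t_n+r_n^2s),\qquad y\in\Omega_n=r_n^{-1}(\Omega-x_n).
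\]
We also put $G_n=r_n^{3/2}G$ and $\gamma_n=r_n(1+G^{4/5}+\gamma)$, evaluated at $t_n+r_n^2s$. On bounded intervals,
\begin{equation}\label{van}
G_n\to0\ \text{ in }L^2,\qquad\gamma_n\to0\ \text{ in }L^q .
\end{equation}
The bounds \eqref{heat} hold uniformly in $\Omega_n$. In the new variables, the right sides of \eqref{e1} and \eqref{e2} become
\[
C\big(e^{\ell^2\Delta}u_n+r_n^2\ell^2+\ell^{3/2}G_n\big)\qquad\text{and}\qquad C(\ell^{-1}+\gamma_n),
\]
and $|\bv_n|\le CI(|\nabla u_n|^2)+\gamma_n$.

\subsection{Exclusion of broad concentrations}
Introduce the finite numbers
\[
M=\sup_{0<t\le T}t^{5/3}\|f(t)\|_\infty,\qquad H=\sup_{0<t\le T,\ 0<\ell\le1}t^{5/4}\ell^{1/2}\|e^{\ell^2\Delta}f(t)\|_\infty .
\]
The next lemma rules out a large density spread over a region much wider than its natural length $f^{-1/2}$.

\begin{lemma}\label{broad}
$H\le C(1+M^{3/4})$.
\end{lemma}
\begin{proof}
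Suppose that $H_n/(1+M_n^{3/4})\to\infty$. Choose $x_n$, $t_n$ and $\ell=r_n$ realizing at least half of $H_n$, and put $K_n=r_n^2\,e^{r_n^2\Delta}f(t_n)(x_n)$. The mass bound gives $H_n\le Ct_n^{5/4}r_n^{-5/2}$, so $r_n^2/t_n\to0$. Also $H_n\le2K_n^{1/4}M_n^{3/4}$, so $K_n\to\infty$. After rescaling, for $s$ in any bounded interval, $n$ large and $\ell\le r_n^{-1}$,
\begin{equation}\label{ext}
e^{\Delta}f_n(0)(0)=K_n,\qquad\|e^{\ell^2\Delta}f_n(s)\|_\infty\le CK_n\ell^{-1/2},\qquad\int_{B_\ell(y)}f_n(s)\le CK_n\ell^{5/2}.
\end{equation}

\textbf{Step 1.} We claim that, uniformly over boxes $Q$ of radius one with center in $\Omega_n$ and times in a fixed bounded interval,
\begin{equation}\label{claim}
\iint_Qf_n\,I(|\nabla u_n|^2)=o(K_n).
\end{equation}
To simplify notation let $Q=Q_1$, and set $m(s)=K_n^{-1}\int_{B_1}f_n(s)\le C$. By \eqref{ext} and a dyadic summation, $I(f_n\one_{B_1})\le CK_nm^{1/5}$. Split $|\nabla u_n|^2$ at the ball $B_\ell$, $\ell\ge2$, and use \eqref{e2} and Fubini's theorem. This gives
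\begin{equation}\label{split}
K_n^{-1}\int_{B_1}f_n\,I(|\nabla u_n|^2)\le C(\ell^{-1}+\gamma_n)+Cm^{1/5}\int_{B_\ell}|\nabla u_n|^2 .
\end{equation}
Fix $\ell$ and $\delta>0$. Let $s_n$ be the supremum of the times in $(-1,0)$ at which Lemma \ref{ell} holds, $G_n\le1$ and $e^{\ell^2\Delta}u_n(0)\ge\delta$. Set $s_n=-1$ if there is none. By \eqref{e1} and \eqref{van}, the integral of the last term in \eqref{split} over $(s_n,0)$ is at most $C\ell\delta+o(1)$.

We next show that $\int_{-1}^{s_n}m\,ds\to0$, allowing constants to depend on $\ell$ and $\delta$. Given $\tau>0$, take a time $s'>s_n-\tau$ as in the definition of $s_n$. For $\ell'=\ell'(\ell,\delta)$ large, the set $E=B_{\ell'}\cap\{u_n(s')\ge\delta/4\}$ has measure at least $c$. By \eqref{e1}, $\int_Ef_n(s')\le C$. We use Lemma \ref{esc} on $J=(-1,s')$ with $\Phi=|\bb_n|^2$. By \eqref{heat}, $\psi\ge c_\tau$ on $B_1\times(-1,s'-\tau)$.

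By \eqref{MV}, \eqref{e1} and \eqref{e2}, every unit ball satisfies $\int_{B_1(y)}|\bb_n|^2\le C(1+G_n^2+\gamma_n^2)$. By \eqref{ext}, $e^{\varsigma\Delta}(f_n\one_{B_1})(y)\le CK_n\varsigma^{-1/4}e^{-c|y|^2}$ for $0<\varsigma\le1$. These two bounds and Fubini's theorem give $\iint_{B_1\times J}f_nW[\Phi]\le CK_n$. Lemma \ref{esc} and Chebyshev's inequality now yield, for large $a$,
\[
\int_{-1}^{s_n}m\,ds\le C\tau+\frac{Ce^a}{K_n}+\frac C{ac_\tau-1}.
\]
Letting $n\to\infty$, then $a\to\infty$, then $\tau\to0$, we get $\int_{-1}^{s_n}m\,ds\to0$.

Since $\int_{B_\ell}|\nabla u_n|^2$ is bounded in $L^2(-1,0)$, the integral of the last term in \eqref{split} over $(-1,s_n)$ tends to zero. The upper limit of the time integral of \eqref{split} is therefore at most $C\ell^{-1}+C\ell\delta$, with $C$ independent of $\ell$ and $\delta$. This proves \eqref{claim}.

\textbf{Step 2.} Test the equation for $f_n$ on $(-L^2,0)$ with the Neumann heat kernel $\zeta$ of $\Omega_n$ at time $1-s$, centered at $0$. By \eqref{ext},
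\[
K_n\le CK_nL^{-1/2}+\Big|\iint f_n\nabla u_n\cdot\nabla\zeta\Big|+\iint f_n|\bv_n||\nabla\zeta|+Cr_n^2\iint f_n\zeta .
\]
Fix $L$ so that the first term is at most $K_n/2$. The second is $O(1)$ by \eqref{stress}, \eqref{e1} and \eqref{heat}. The last two are $o(K_n)$ by \eqref{claim}, \eqref{van}, \eqref{ext} and the Gaussian decay of $\zeta$. This contradicts $K_n\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{apr}}
Suppose that $M_n\to\infty$. Choose $(x_n,t_n)$ so that $f(x_n,t_n)\ge\frac12M_nt_n^{-5/3}$, and set $r_n=f(x_n,t_n)^{-1/2}$. Then $r_n^2/t_n\to0$. For $-t_n/(2r_n^2)\le s\le0$, Lemma \ref{broad} and \eqref{e4} give
\begin{equation}\label{resc}
f_n\le7,\quad f_n(0,0)=1,\quad\int_{B_\ell(y)}f_n(s)\le C\ell^{5/2}\ \ (\ell\le r_n^{-1}),\quad\|\nabla u_n\|_\infty+\|\bb_n\|_\infty\le C(1+\gamma_n).
\end{equation}

\textbf{Step 1. The limit of $f_n$.} After passing to a subsequence, $\Omega_n$ converges to $\R^3$ or to a half-space. Duhamel's formula gives
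\[
\|f_n(s)-e^{\tau\Delta}f_n(s-\tau)\|_\infty\le C\tau^{1/2-1/q},\qquad0<\tau\le1,
\]
for $s$ in bounded intervals. By \eqref{heat}, the $f_n$ are thus equicontinuous in space, and then in time, up to the boundary. A local energy estimate bounds $\nabla f_n$ in $L^2_{\rm loc}$.

Along a subsequence, $f_n\to f$ locally uniformly and $\bb_n\rightharpoonup\bb$ in $L^2_{\rm loc}$, with $\bb$ bounded. The limit solves $\partial_tf=\Delta f+\dv(f\bb)$, with the no-flux condition in the half-space case. In that case we extend all limits to $\R^3$ by reflection, evenly for scalar functions. Then (a) and (c) of Theorem \ref{liou} hold, and $f(0,0)=1$.

\textbf{Step 2. The limits of $u_n$.} We may assume that $\gamma_n$ has a locally integrable majorant, and that $G_n(s),\gamma_n(s)\to0$ for a.e.\ $s$. Fix such a time. The functions $u_n(s)$ are uniformly Lipschitz. By \eqref{fu} and \eqref{e3},
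\[
\Delta u_n=f_n-\xi_n+o(1),\qquad\xi_n=\chi r_n^2\varPsi_0'(1-u_n/\chi),\qquad|\xi_n|\le7+o(1),
\]
where $o(1)$ is meant in $L^6(\Omega_n)$. So every subsequence of $u_n(s)$ has a further subsequence converging locally uniformly, and in $C^1$ away from the boundary, to some $w$ with $0\le w\le D$. The Neumann condition passes to the limit. After reflection, $\Delta w=f-\xi$ in $\R^3$ with $\xi$ bounded.

Since $r_n\to0$, we have $\xi=0$ on $\{0<w<D\}$ and $\xi\le0$ on $\{w=D\}$. Also $\Delta w=0$ a.e.\ on $\{w=0\}\cup\{w=D\}$. In particular $f=\xi\le0$, and hence $f=0$, a.e.\ on $\{w=D\}$. We conclude that
\[
\Delta w=f\one_{\{w>0\}}\quad\text{in }\R^3 .
\]
Define $u=\limsup_nu_n$ and $\nu=f\one_{\{u>0\}}$. The function $u(s)$ is the supremum of all the limits $w$, so it is Lipschitz. Kato's inequality for finite maxima, followed by a monotone limit, gives $\Delta u\ge\nu$.

\textbf{Step 3. The drift.} Each $w$ is bounded, so it equals a constant minus the Newtonian potential of $\Delta w\le\nu$. Hence $|\nabla w|\le I\nu$. By \eqref{e2} the tails of $I(|\nabla u_n|^2)$ are uniformly small. Along a subsequence converging to $w$, dominated convergence, \eqref{MV} and \eqref{nu} therefore give
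\[
\limsup I(|\nabla u_n|^2)\le I(|\nabla w|^2)\le I\big((I\nu)^2\big)\le C\,I\nu .
\]
It follows that $\limsup_n|\bb_n|\le CI\nu$ a.e. By Fatou's lemma the weak limit satisfies $|\bb|\le CI\nu$. Thus (b) holds. Theorem \ref{liou} gives $f\equiv0$, contradicting $f(0,0)=1$. Hence $M\le C$. \qed

\section{Global Well-posedness}\label{sec5}
We prove Theorem \ref{main}. By Lemma \ref{local} in the Appendix, there is a unique bounded weak solution on a maximal interval $[0,T_*)$. By \eqref{s3}, the force in \eqref{s1} equals $-\dv(\nabla\varphi\otimes\nabla\varphi)$ up to a gradient. So Lemma \ref{stokes} gives \eqref{dom} with $\gamma=0$. It remains to check \eqref{Lam}.

\medskip\noindent\textbf{First estimate.} We have $\overline\varphi(t)=c_0+e^{-\alpha t}(\overline\varphi_0-c_0)$, which stays in a compact subset of $(-1,1)$. Moreover $\|\sigma(t)\|_1\le e^{t\max h}\|\sigma_0\|_1$. The constants below depend on time only through this mass bound. Test \eqref{s3} with $\varphi-\overline\varphi$ and use $\varPsi_0'(r)(r-\overline\varphi)\ge c|\varPsi_0'(r)|-C$ \cite{MZ}. This gives
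\begin{equation}\label{mean}
\|\nabla\varphi\|^2+\|\varPsi_0'(\varphi)\|_1+\|\mu\|_{H^1}\le C(1+\|\nabla\mu\|).
\end{equation}

\noindent\textbf{Second estimate.} Test \eqref{s1} with $\bv$, \eqref{s2} with $\mu$, and \eqref{s4} with $\ln(\sigma+\eps)+\chi(1-\varphi)$. Add the results, using the chain rule for convex functionals \cite[Lemma 4.1]{RS}. The transport terms cancel against the work of the capillary force. With $\bm j=\nabla\sigma-\chi\sigma\nabla\varphi$,
\[
\bm j\cdot\nabla\big(\ln(\sigma+\eps)-\chi\varphi\big)\ge\frac{|\bm j|^2}{2(\sigma+\eps)}-\frac{\eps\chi^2}2|\nabla\varphi|^2 .
\]
By \eqref{s3} and convexity, $-\alpha(\varphi-c_0,\mu)\le C$. Letting $\eps\to0$ and writing $\mathcal D=\int_\Omega|\bm j|^2/\sigma$, we obtain, in integrated form,
\[
\frac{d\mathcal E}{dt}+\eta\|\nabla\bv\|^2+\|\nabla\mu\|^2+\frac12\mathcal D\le C\Big(1+\int_\Omega\sigma^{4/3}\Big).
\]
Since $|\varphi|\le1$, we have $\|\nabla(\sigma e^{-\chi\varphi})^{1/2}\|^2\le C\mathcal D$. Hence $\|\sigma\|_3\le C(1+\mathcal D)$ and $\int_\Omega\sigma^{4/3}\le C(1+\mathcal D^{1/2})$. By \eqref{mean}, also $\mathcal E\le C(1+\|\nabla\mu\|+\mathcal D^{1/2})$. Therefore
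\[
\frac{d\mathcal E}{dt}+\mathcal E+\frac12\|\nabla\mu\|^2\le C,\qquad\text{while}\quad\mathcal E\ge\frac12\|\nabla\varphi\|^2-C .
\]
Together with \eqref{mean}, this gives \eqref{Lam} on every time interval of length at most one in $[0,T_*)\cap[0,T]$. Theorem \ref{apr} yields the estimate in (i). In particular $\|\sigma\|_\infty$ and $\|\varphi\|_{H^1}$ stay bounded near any finite $T_*$, so $T_*=\infty$ by Lemma \ref{local}. If $h\le0$, the mass is nonincreasing and all constants are independent of $T$.

\medskip\noindent\textbf{Third estimate.} Suppose $\alpha(\overline\varphi_0-c_0)=0$, so that $\overline\varphi$ is constant. Apply the difference estimates \eqref{dphi} and \eqref{dv} below to the solution and its translate in time by $k$. Denoting the differences by a superscript $k$, we get
\[
\frac d{dt}\|\varphi^k\|_*^2+\|\nabla\varphi^k\|^2\le\omega_k(t)\|\varphi^k\|_*^2+C\|\sigma^k\|_{(H^1)'}^2,
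\]
with $\omega_k$ bounded in $L^1(0,T)$. We know that $\partial_t\varphi,\partial_t\sigma\in L^2(H^1)'$. Dividing by $k^2$ and using the uniform Gronwall lemma, we find $\partial_t\varphi\in L^\infty(\tau,T;(H^1)')\cap L^2(\tau,T;H^1)$.

Next, $\|\nabla\mu\|\le C(1+\|\partial_t\varphi\|_*+\|\bv\|)$ by \eqref{s2}. Lemma \ref{stokes} and \eqref{e4} give $\|\bv\|\le C\|\nabla\varphi\|_3\le C(1+\|\mu\|_{H^1}^{2/9})$. By \eqref{mean}, $\mu\in L^\infty(\tau,T;H^1)$. Then \eqref{e3} and elliptic regularity give $\varphi\in L^\infty(\tau,T;W^{2,6})$. The force in \eqref{s1} is now bounded in $L^6$, so the same regularity holds for $\bv$. Finally, \eqref{s4} is a Neumann heat equation with right side in $L^2(\tau,T;L^2)$ for every $\tau>0$. This proves (ii). \qed

\section{Appendix}
\begin{lemma}\label{local}
Under {\rm(H1)--(H3)}, a bounded weak solution exists on some interval $[0,T]$. The time $T>0$ depends on the initial data only through upper bounds for $\|\sigma_0\|_\infty$, $\|\varphi_0\|_{H^1}$ and $(1-|\overline\varphi_0|)^{-1}$. Bounded weak solutions are unique on any interval.
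\end{lemma}
\begin{proof}
\textbf{Step 1. The map.} For $T\le1$, let $\mathcal K$ be the set of pairs $(\hat\sigma,\hat\bv)$, with $\hat\bv$ solenoidal and tangential, such that
\[
0\le\hat\sigma\le\|\sigma_0\|_\infty+1,\qquad\|\hat\sigma\|_{L^2H^1}\le\|\sigma_0\|+1,\qquad\|\hat\bv\|_{L^{9/4}L^\infty}\le1 .
\]
It is complete for the norm of $L^2L^2\times L^{3/2}\bm L^2$.

Given such a pair, solve \eqref{s2}--\eqref{s3} with $(\hat\sigma,\hat\bv)$ in place of $(\sigma,\bv)$. In terms of $w=\mu+\chi\hat\sigma$, this is the convective Cahn--Hilliard--Oono equation with the source $-\chi\Delta\hat\sigma\in L^2(H^1)'$. It is solved in the standard way, by a Lipschitz approximation of $\varPsi_0'$ and a Galerkin scheme; see \cite{MT} and \cite[Appendix]{He}. The required estimates come from
\[
\frac d{dt}\int_\Omega\Big(\frac12|\nabla\varphi|^2+\varPsi(\varphi)\Big)+\|\nabla w\|^2=(\varphi\hat\bv+\chi\nabla\hat\sigma,\nabla w)-\alpha(\varphi-c_0,w),
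\]
whose last term is at most $C(1+\|\varphi\|^2)$ by convexity, and from the argument for \eqref{mean}. We obtain $|\varphi|<1$ a.e.\ and $\|\varphi\|_{L^\infty H^1}+\|\mu\|_{L^2H^1}\le C$, uniformly on $\mathcal K$.

Define $\bv$ by Lemma \ref{stokes} with $F=\nabla\varphi\otimes\nabla\varphi$. Lemma \ref{ell} uses only the elliptic equation and the bound on $\|\nabla\varphi\|$, so it applies with $\hat\sigma$. It gives
\[
\|\nabla\varphi\|_{L^3L^\infty}+\|\bv\|_{L^{5/2}L^\infty}\le C,\qquad\text{and hence}\quad\|\nabla\varphi\|_{L^9L^3}\le C .
\]
Now \eqref{s4} is a linear equation for $\sigma$ with drift bounded in $L^{5/2}L^\infty$. Duhamel's formula and \eqref{heat} give a solution with $\|\sigma\|_{L^\infty L^\infty}\le\|\sigma_0\|_\infty+CT^{1/10}$. Testing with its negative part shows $\sigma\ge0$, and testing with $\sigma$ gives $\|\sigma\|_{L^2H^1}\le\|\sigma_0\|+CT^{1/10}$. Also $\|\bv\|_{L^{9/4}L^\infty}\le CT^{2/45}$. So for small $T$ the map $(\hat\sigma,\hat\bv)\mapsto(\sigma,\bv)$ sends $\mathcal K$ into itself.

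\textbf{Step 2. Contraction.} Consider two pairs, and write differences without an index. Since $\overline\varphi=0$, we may test the difference of the equations \eqref{s2} with $\mathcal N\varphi$. Using the monotonicity of $\varPsi_0'$ and $\|\varphi\|^2\le\|\varphi\|_*\|\nabla\varphi\|$, we get
\begin{equation}\label{dphi}
\frac d{dt}\|\varphi\|_*^2+\frac32\|\nabla\varphi\|^2\le C\big(1+\|\hat\bv_1\|_\infty^2\big)\|\varphi\|_*^2+C\|\hat\sigma\|_{(H^1)'}^2+2\|\hat\bv\|\|\varphi\|_* .
\end{equation}
By Gronwall's lemma, $\|\nabla\varphi\|_{L^2L^2}\le C(\|\hat\sigma\|_{L^2L^2}+\|\hat\bv\|_{L^{3/2}L^2})$. Lemma \ref{stokes} gives
\begin{equation}\label{dv}
\|\bv\|\le C\big(\|\nabla\varphi_1\|_3+\|\nabla\varphi_2\|_3\big)\|\nabla\varphi\|,
\end{equation}
and therefore $\|\bv\|_{L^{3/2}L^2}\le CT^{1/18}\|\nabla\varphi\|_{L^2L^2}$. Finally, Duhamel's formula gives
\[
\|\sigma(t)\|\le C\int_0^t(t-s)^{-1/2}\Big[\big(1+\|\bv_1\|_\infty+\|\nabla\varphi_1\|_\infty\big)\|\sigma\|+\|\nabla\varphi\|+\|\bv\|\Big]ds .
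\]
Young's inequality, with the bracket in $L^{10/9}(0,T)$, yields
\[
\|\sigma\|_{L^2L^2}\le CT^{1/10}\big(\|\sigma\|_{L^2L^2}+\|\nabla\varphi\|_{L^2L^2}+\|\bv\|_{L^{3/2}L^2}\big).
\]
Thus the map is a contraction for small $T$, and its fixed point is a bounded weak solution. Any two bounded weak solutions with the same data satisfy the same difference estimates on short intervals. This proves uniqueness.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{CKN} L. Caffarelli, R. Kohn and L. Nirenberg, Partial regularity of suitable weak solutions of the Navier--Stokes equations, Comm. Pure Appl. Math. 35 (1982).
\bibitem{CK} M. Choulli and L. Kayser, Gaussian lower bound for the Neumann Green function of a general parabolic operator, Positivity 19 (2015).
\bibitem{EG} M. Ebenbeck and H. Garcke, Analysis of a Cahn--Hilliard--Brinkman model for tumour growth with chemotaxis, J. Differential Equations 266 (2019).
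\bibitem{EI} S. D. Eidelman and S. D. Ivasishen, Investigation of the Green matrix for a homogeneous parabolic boundary value problem, Trans. Moscow Math. Soc. 23 (1970).
\bibitem{G} G. P. Galdi, An Introduction to the Mathematical Theory of the Navier--Stokes Equations: Steady-State Problems, 2nd ed., Springer, 2011.
\bibitem{GHW} A. Giorgini, J. He and H. Wu, Global weak solutions to a Navier--Stokes--Cahn--Hilliard system with chemotaxis and mass transport: cross diffusion versus logistic degradation, arXiv:2412.05751.
\bibitem{GHW2} A. Giorgini, J. He and H. Wu, On a thermodynamically consistent diffuse-interface model for incompressible two-phase flows with chemotaxis and mass transport, arXiv:2512.22585.
\bibitem{He} J. He, Global weak solutions to a Cahn--Hilliard--Navier--Stokes system with chemotaxis and singular potential, arXiv preprint (2020).
\bibitem{HW} J. He and H. Wu, Global well-posedness of a Navier--Stokes--Cahn--Hilliard system with chemotaxis and singular potential in 2D, arXiv:2104.01010.
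\bibitem{Hed} L. I. Hedberg, On certain convolution inequalities, Proc. Amer. Math. Soc. 36 (1972).
\bibitem{HL} S. Hofmann and J. L. Lewis, The Dirichlet problem for parabolic operators with singular drift terms, Mem. Amer. Math. Soc. 151 (2001).
\bibitem{LW} K. F. Lam and H. Wu, Thermodynamically consistent Navier--Stokes--Cahn--Hilliard models with mass transfer and chemotaxis, European J. Appl. Math. 29 (2018).
\bibitem{LRS} R. Lasarzik, E. Rocca and G. Schimperna, Weak solutions and weak-strong uniqueness for a Cahn--Hilliard type model with chemotaxis, arXiv:2604.18211.
\bibitem{MV} V. G. Maz'ya and I. E. Verbitsky, Capacitary inequalities for fractional integrals, with applications to partial differential equations and Sobolev multipliers, Ark. Mat. 33 (1995).
\bibitem{MT} A. Miranville and R. Temam, On the Cahn--Hilliard--Oono--Navier--Stokes equations with singular potentials, Appl. Anal. 95 (2016).
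\bibitem{MZ} A. Miranville and S. Zelik, Robust exponential attractors for Cahn--Hilliard type equations with singular potentials, Math. Methods Appl. Sci. 27 (2004).
\bibitem{PQS} P. Pol\'a\v cik, P. Quittner and Ph. Souplet, Singularity and decay estimates in superlinear problems via Liouville-type theorems. Part II: Parabolic equations, Indiana Univ. Math. J. 56 (2007).
\bibitem{RS} E. Rocca and G. Schimperna, Universal attractor for some singular phase transition systems, Physica D 192 (2004).
\bibitem{RSS} E. Rocca, G. Schimperna and A. Signori, On a Cahn--Hilliard--Keller--Segel model with generalized logistic source describing tumor growth, J. Differential Equations 343 (2023), 530--578.
\bibitem{Sch} G. Schimperna, On a modified Cahn--Hilliard--Brinkman model with chemotaxis and nonlinear sensitivity, preprint (2024).
\bibitem{SS} T. Senba and T. Suzuki, Chemotactic collapse in a parabolic-elliptic system of mathematical biology, Adv. Differential Equations 6 (2001).
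\bibitem{SWY} F. Shi, W. Wang and G. Yang, Global regularity for the chemotaxis--Stokes system with signal consumption in $\R^3$, arXiv:2609.35204.
\bibitem{SWY2} F. Shi, W. Wang and G. Yang, Global classical solutions for chemotaxis with signal consumption in bounded domains of arbitrary dimension, arXiv:2612.03707.
\bibitem{Win} M. Winkler, Finite-time blow-up in the higher-dimensional parabolic-parabolic Keller--Segel system, J. Math. Pures Appl. 100 (2013).
\end{thebibliography}
\end{document}
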